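\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nub}{\overline{\nu}}
\newcommand{\Rt}{\widetilde{R}}

\title{\Large\bf Optimal refraction strategies for L\'evy processes\\ under a Wiener--Hopf condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study de Finetti's dividend problem when the rate of payment may not exceed a constant $\delta$. Kyprianou, Loeffen and P\'erez proved that a refraction strategy is optimal if the surplus is a spectrally negative L\'evy process whose L\'evy measure has a completely monotone density. We reach the same conclusion for an arbitrary L\'evy process $X$ and an arbitrary $\delta$, assuming only that $x\mapsto q+\E[\nub(x+S)]$ is log-convex. Here $q$ is the discount rate, $\nub$ is the tail of the L\'evy measure of the downward jumps, and $S$ is the supremum of $X_t-\delta t$ up to an independent exponential time of rate $q$.

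The tail $\nub$ itself need not be log-convex, convex or continuous. In the Cram\'er--Lundberg model with premium rate $c>\delta$ and claim intensity $\Lambda$, for instance, it suffices that the hazard rate of the claims be at least $(q+\Lambda)/(c-\delta)$, and this constant is best possible. For spectrally negative processes we prove a converse: whenever the condition fails, optimality can be destroyed by adding exponential claims while keeping the law of $S$ fixed.
\end{abstract}

\section{Introduction and main results}

The dividend problem of de Finetti \cite{deF} asks how a company should pay out its surplus in order to maximise the expected discounted dividends received before ruin. If the rate of payment is bounded, the natural candidate is to pay at the maximal rate above some level and to pay nothing below it. This candidate can fail, and the known criteria for its optimality prescribe the shape of the L\'evy measure of the losses. We show that a shape condition is needed only after the tail of that measure has been averaged against a Wiener--Hopf factor. We first describe the model.

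Let $X$ be a real-valued L\'evy process, with law $\P_x$ when $X_0=x$, and put $\P=\P_0$. Jumps of both signs are allowed and no moments are assumed. We write $\nu$ for the L\'evy measure of the sizes of the downward jumps, so that $\nu$ lives on $(0,\infty)$, and $\nub(x)=\nu(x,\infty)$. If $X$ has no upward jumps we call it spectrally negative and write $\psi(\lambda)=\log\E[\e^{\lambda X_1}]$ for $\lambda\ge0$.

Fix a discount rate $q>0$ and a ceiling $\delta>0$. An admissible strategy $\pi$ is given by a process $\ell^\pi$ with values in $[0,\delta]$ which is progressively measurable for the usual filtration of $X$. The dividends, the controlled surplus and the ruin time are
\[
L^\pi_t=\int_0^t\ell^\pi(s)\,\D s,\qquad U^\pi_t=X_t-L^\pi_t,\qquad \sigma^\pi=\inf\{t>0:U^\pi_t<0\}.
\]
For $x\ge0$ put
\[
v_\pi(x)=\E_x\Big[\int_0^{\sigma^\pi}\e^{-qt}\,\D L^\pi_t\Big],\qquad v_*(x)=\sup_\pi v_\pi(x).
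\]
A strategy is \emph{optimal} if $v_\pi(x)=v_*(x)$ for all $x\ge0$.

The \emph{refraction strategy} at level $b\ge0$ is the admissible strategy such that, almost surely and for almost every $t$,
\begin{equation}\label{refr}
\ell^\pi(t)=\delta\ \text{ if }U^\pi_t>b,\qquad \ell^\pi(t)=0\ \text{ if }U^\pi_t<b .
\end{equation}
The rate at $b$ itself is left free because the path may stick there. By Lemma \ref{path} below, \eqref{refr} determines exactly one process $L^\pi$. We denote its value by $v_b$. Under maximal payment the surplus evolves as
\[
Y_t=X_t-\delta t .
\]
In the spectrally negative case it is customary to assume that
\begin{equation}\label{H}
Y\text{ does not have non-increasing paths.}\tag{\textbf{H}}
\end{equation}
The equation $\D U_t=\D X_t-\delta\one_{\{U_t>b\}}\D t$ then has a strong solution \cite{KL}. That solution satisfies \eqref{refr}, so our definition agrees with the usual one.

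Refraction was shown to be optimal for Brownian motion with drift by Jeanblanc-Picqu\'e and Shiryaev \cite{JS} and Asmussen and Taksar \cite{AT}, and for exponential claims by Gerber and Shiu \cite{GS}. Our starting point is the theorem of Kyprianou, Loeffen and P\'erez \cite{KLP}: refraction is optimal if $X$ is spectrally negative, \eqref{H} holds and $\nu$ has a completely monotone density. They also give an example, with gamma claims, in which no refraction strategy is optimal. Complete monotonicity is retained in the second proof of Shen, Yin and Yuen \cite{SYY} and in the extension to Parisian ruin of Locas and Renaud \cite{LocR}. Processes without downward jumps are treated by Yin, Wen and Zhao \cite{YWZ}. For jumps of both signs, Noba \cite{Noba} and Noba, P\'erez and Yamazaki \cite{NPY} prove the optimality of refraction in problems without ruin, namely with capital injection and with a convex running cost.

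Weaker conditions are known when the rate of payment is unrestricted and $X$ is spectrally negative. Loeffen \cite{Loe} proved that a barrier strategy is optimal if $\nu$ has a completely monotone density. This was relaxed to a log-convex density by Kyprianou, Rivero and Song \cite{KRS}, and to a log-convex tail by Loeffen and Renaud \cite{LR}. The authors of \cite{KLP} note that their method does not seem to accommodate these conditions. Our condition is weaker than all of them, and it uses the bound on the rate in an essential way.

Let $\mathbf e_q$ be an exponential time of rate $q$, independent of $X$, and define under $\P$
\begin{equation}\label{k}
S=\sup_{t\le \mathbf e_q}Y_t,\qquad k(x)=q+\E\big[\nub(x+S)\big],\quad x>0 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be any L\'evy process and let $q,\delta>0$. If $k$ is log-convex on $(0,\infty)$, then there is $b\in[0,\infty)$ such that the refraction strategy at $b$ is optimal.
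\end{theorem}

Sums and mixtures of log-convex functions are log-convex. The hypothesis therefore holds whenever $\nub$ is log-convex, and Theorem \ref{main} contains the theorem of \cite{KLP}. Its main content lies beyond log-convex tails. To see this, let $X$ be spectrally negative and assume \eqref{H}. Then $S$ is exponentially distributed, with rate the positive root $\varphi$ of $\psi(\varphi)-\delta\varphi=q$. Hence $k=\varphi\kappa$, where
\begin{equation}\label{kappa}
\kappa(x)=\int_0^\infty \e^{-\varphi t}G(x+t)\,\D t,\qquad G=q+\nub .
\end{equation}
The right derivative of $\log\kappa$ is $\varphi-G/\kappa$. So the hypothesis says that the discounted mean residual life $\kappa/G$ is non-decreasing or, equivalently, that
\begin{equation}\label{minor}
\kappa(x)\,\nu(\D x)\ \ge\ G(x)\big(G(x)-\varphi\kappa(x)\big)\,\D x\qquad\text{on }(0,\infty).
\end{equation}
This is only a lower bound on $\nu$ in terms of its tail. It permits atoms, singular parts and non-monotone densities, as the following explicit case shows.

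\begin{corol}\label{hazard}
Let $X$ be the sum of a drift $c>\delta$, a Brownian motion with variance $\sigma^2\ge0$, and a compound Poisson process whose downward and upward jumps arrive at rates $\Lambda$ and $\Lambda_+$. Suppose that $\nu(\D x)\ge\theta\,\nub(x)\,\D x$ for some $\theta>0$. Then a refraction strategy is optimal in each of the following cases:
\begin{description}
\item[(i)] $\Lambda_+=0$ and $\theta(c-\delta)\ge q+\Lambda$;
\item[(ii)] $\sigma=0$ and $\theta(c-\delta)\ge q+2\Lambda+\Lambda_+$.
\end{description}
\end{corol}

The assumption on $\nu$ says that the hazard rate of a claim is at least $\theta$. Equivalently, a claim is the minimum of an exponential variable of rate $\theta$ and an \emph{arbitrary} independent variable with values in $(0,\infty]$. Examples are uniform claims on $[0,1/\theta]$ and exponential claims subject to a policy limit. In neither example is $q+\nub$ log-convex. Remark \ref{sharp} shows that the constant in (i) cannot be improved.

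In the setting of \cite{KLP}, the hypothesis of Theorem \ref{main} is exact in the following sense.

\begin{theorem}\label{converse}
Fix $q,\varphi>0$ and a measure $\nu$ on $(0,\infty)$ with $\int(1\wedge z^2)\,\nu(\D z)<\infty$, and define $\kappa$ by \eqref{kappa}. The following are equivalent.
\begin{description}
\item[(a)] $\kappa$ is log-convex on $(0,\infty)$.
\item[(b)] A refraction strategy is optimal for every spectrally negative $X$ and every $\delta>0$ such that $\psi(\varphi)-\delta\varphi=q$ and the L\'evy measure of $X$ is the sum of $\nu$ and a measure with a completely monotone density.
\end{description}
If {\rm(a)} fails, then {\rm(b)} already fails for an added measure with an exponential density.
\end{theorem}

Thus, for each $q$ and $\varphi$, condition \eqref{minor} describes the largest class of L\'evy measures on which refraction is always optimal and which is closed under adding the measures of \cite{KLP}. We do not claim that the condition is necessary for one fixed pair $(X,\delta)$, and we prove the converse only for spectrally negative processes.

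The proof of Theorem \ref{main} uses neither scale functions nor concavity of the value function. We take $Y$ as the reference process and replace the retention of dividends by small injections at Poisson times. We then show that the marginal value of capital crosses the level one only once. Some of the ingredients have known sources. By Vigon's formula \cite{Vig}, $k$ is proportional to the L\'evy tail, killing included, of the descending ladder height of $Y$ killed at rate $q$. Log-convexity of ladder height tails was used to study scale functions in \cite{KRS}. The comparison of ratios of shifts of a log-convex function goes back to de Bruijn and Erd\H{o}s \cite{dBE}. Lemma \ref{WH}(ii) is familiar from the Wiener--Hopf approach to optimal stopping \cite{Mor,AK}. The counterexamples behind Theorem \ref{converse} have a premium close to the expected claims, as do those of Miao \cite{Miao} for unrestricted dividends.

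\bigskip

Section \ref{sec2} collects the fluctuation identities we need, constructs refraction strategies and introduces the auxiliary problem. Section \ref{sec3} proves Theorem \ref{main} and Corollary \ref{hazard}. Section \ref{sec4} proves Theorem \ref{converse} and, in Corollary \ref{threshold}, identifies the optimal level in the spectrally negative case. A routine verification argument is given in the appendix.

\section{The Wiener--Hopf factorisation and refraction strategies}\label{sec2}

From here to the end of the proof of Theorem \ref{main} we assume that $k$ is log-convex. Let $p$ be minus the right derivative of $k$. Then $k$, $p$ and $p/k$ are non-negative and non-increasing, and $k(x)=q+\int_x^\infty p(t)\,\D t$.

Put $J=-\inf_{t\le\mathbf e_q}Y_t$ under $\P$. The Wiener--Hopf factorisation \cite[Section 45]{Sato} states that $J$ and $Y_{\mathbf e_q}+J$ are independent, that the latter has the law of $S$, and that $J$ is infinitely divisible on $[0,\infty)$ with zero drift. Below we take $S$ independent of $J$. For $x\ge a$ define $\tau_a=\inf\{t\ge0:Y_t<a\}$ and
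\[
Q_af(x)=\frac1q\E\big[f(x-J);\,x-J\ge a\big],\qquad \chi_a(x)=\E_x\big[\e^{-q\tau_a};\,Y_{\tau_a}=a\big].
\]
By the factorisation, the resolvent of $Y$ killed below $a$ is
\begin{equation}\label{res}
R_ag(x):=\E_x\Big[\int_0^{\tau_a}\e^{-qt}g(Y_t)\,\D t\Big]=\frac1q\E\big[g(x-J+S);\,x-J\ge a\big].
\end{equation}
It has norm at most $1/q$, both on bounded functions and on $L^1[a,\infty)$. Given $n>0$, we write $\Rt_a$ for the same operator with $q+n$ in place of $q$. The resolvent equation says that, for bounded $u$ and $g$,
\begin{equation}\label{reseq}
u=R_ag\quad\Longleftrightarrow\quad u=\Rt_a[g+nu].
\end{equation}

\begin{lemma}\label{WH}
Let $a\in\R$.
\begin{description}
\item[(i)] For bounded measurable $g$ and $x\ge a$,
\[
\E_x\big[\e^{-q\tau_a}g(Y_{\tau_a});\,Y_{\tau_a}<a\big]=Q_a\Big[\int_{-\infty}^a g(t)\,p(\cdot-t)\,\D t\Big](x).
\]
\item[(ii)] If $f:[a,\infty)\to[0,\infty]$ is non-increasing, then $Q_af\ge n\Rt_aQ_af$ for all $n>0$.
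\item[(iii)] If $\chi_a$ is not identically zero, then $J$ has no atoms, whatever the value of $q>0$.
\end{description}
\end{lemma}

\begin{proof}
(i) We may take $g\ge0$. By the compensation formula, the left-hand side is $R_a$ applied to the function $u\mapsto\int g(u-z)\one_{\{z>u-a\}}\nu(\D z)$. By \eqref{res}, this is $Q_a$ applied to
\[
s\mapsto\E\int g\big(s-(z-S)\big)\one_{\{z-S>s-a\}}\,\nu(\D z).
\]
On $(0,\infty)$, the image of $\nu(\D z)\otimes\P$ under $z-S$ has tail $k-q$, and hence density $p$.

(ii) Let $I_t=\inf_{t\le s\le\mathbf e_q}Y_s$, so that $qQ_af(x)=\E_x[f(I_0);I_0\ge a]$. On $\{t<\mathbf e_q\wedge\tau_a\}$ we have $I_0\le I_t$, and $I_0\ge a$ if and only if $I_t\ge a$. The Markov property gives
\[
Q_af(x)\ge\E_x[\e^{-qt}Q_af(Y_t);\,t<\tau_a].
\]
Multiply by $n\e^{-nt}$ and integrate over $t$.

(iii) On $\{Y_{\tau_a}=a\}$ the path enters $(-\infty,a)$ immediately after $\tau_a$. The strong Markov property thus gives $\P(\tau_0=0)=1$, so $\P(J=0)=0$ for every $q$. An infinitely divisible law on $[0,\infty)$ with zero drift and no mass at $0$ has an infinite L\'evy measure. It therefore has no atoms \cite[Theorem 27.4]{Sato}.
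\end{proof}

The next lemma constructs refraction strategies path by path and shows that they are stable under discretisation. Constructions through a stochastic differential equation can be found in \cite{KL,Noba}.

\begin{lemma}\label{path}
Let $\omega:[0,\infty)\to\R$ be c\`adl\`ag and let $b\in[0,\infty]$. There is exactly one non-decreasing $\delta$-Lipschitz function $L$ with $L_0=0$ such that, almost everywhere, $L'=\delta$ on $\{\omega-L>b\}$ and $L'=0$ on $\{\omega-L<b\}$.

Moreover, let $\eta_j\to0$ and $b_j\to b$, and let $N^j$ be non-decreasing right-continuous step functions with $N^j_0=0$ and $N^j_t\to\delta t$ locally uniformly. Define, jump by jump,
\begin{equation}\label{Uj}
U^j_t=\eta_j+\omega_t-\delta t+C^j_t,\qquad C^j_t=\int_{(0,t]}\one_{\{U^j_{s-}<b_j\}}\,\D N^j_s .
\end{equation}
Then $\delta t-C^j_t\to L_t$ locally uniformly.
\end{lemma}

\begin{proof}
Let $L$ and $M$ be two solutions. If $M_t>L_t$, then $\omega_t-L_t>b$ or $\omega_t-M_t<b$. Hence $(M-L)'\le0$ almost everywhere on $\{M>L\}$, which gives $M\le L$. By symmetry $M=L$.

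The increments of $C^j$ lie between $0$ and those of $N^j$. By Helly's theorem, every subsequence has a further subsequence along which $\delta t-C^j_t$ converges locally uniformly to a non-decreasing $\delta$-Lipschitz function $L$. Along it $U^j\to\omega-L$ locally uniformly.

Suppose that $\omega_t-L_t<b$. By right-continuity there is an interval $(t,t']$ on which $U^j_{s-}<b_j$ for all large $j$. On that interval $C^j$ and $N^j$ have the same increments, so the right derivative of $L$ at $t$ is $0$. In the same way the right derivative is $\delta$ if $\omega_t-L_t>b$. Every limit is thus the unique solution. Existence follows by taking $\eta_j=0$, $b_j=b$ and $N^j_t=\lfloor j\delta t\rfloor/j$.
\end{proof}

The last approximation shows that $L_t$ is a measurable function of $(\omega_s)_{s\le t}$. Taking $\omega=X$ therefore gives an admissible strategy.

We now introduce the auxiliary problem. Fix $\eps>0$ and put $n=\delta/\eps$. A company pays dividends at rate $\delta$ at all times, and at the arrival times of a Poisson process of rate $n$ it may inject the amount $\eps$ at cost $\eps$. We need only the dynamic programming equation of this problem.

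\begin{lemma}\label{aux}
There is a unique bounded measurable function $w=w_\eps$ which vanishes on $(-\infty,0)$ and satisfies
\begin{equation}\label{dp}
w=\Rt_0\big[\delta+n\max\{w,\,w(\cdot+\eps)-\eps\}\big]\qquad\text{on }[0,\infty).
\end{equation}
It is non-decreasing and right-continuous, with values in $[0,\delta/q]$. If $\chi_a\not\equiv0$ for some $a$, then $w$ is continuous on $\R$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{dp} defines a contraction for the supremum norm, with constant $n/(q+n)$. By \eqref{res} at rate $q+n$, it preserves the closed set of non-decreasing right-continuous functions with values in $[0,\delta/q]$. If $\chi_a\not\equiv0$, then by Lemma \ref{WH}(iii) it also preserves continuity on $\R$.
\end{proof}

The excess of the marginal value of capital over one is measured by
\[
y(x)=\frac{w(x+\eps)-w(x)}{\eps}-1,\qquad x\in\R .
\]
The bracket in \eqref{dp} equals $\delta(1+y^+)+nw$, so \eqref{reseq} gives $w=\delta R_0[1+y^+]$. By the strong Markov property, for $x,s\ge0$ and any stopping time $T\le\tau_0$,
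\begin{equation}\label{mart}
w(x+s)=\E_x\Big[\delta\int_0^T\e^{-qt}\big(1+y^+(Y_t+s)\big)\,\D t+\e^{-qT}w(Y_T+s)\Big].
\end{equation}

\section{Verification}\label{sec3}

The auxiliary problem bounds the original one from above, up to a small error. The proof is a standard smoothing argument and is given in the appendix.

\begin{lemma}\label{verif}
There is a constant $K$, depending only on $q$ and $\delta$, such that for all $x\ge0$ and $\eps>0$,
\[
v_*(x)\le w_\eps(x+\eps^{1/3})+K\eps^{1/3}.
\]
\end{lemma}

The next lemma is the main step. It shows that the auxiliary problem has a threshold solution.

\begin{lemma}\label{crucial}
There is $a=a_\eps\in[0,\infty)$ such that $y\ge0$ on $[0,a)$ and $y\le0$ on $[a,\infty)$.
\end{lemma}

\begin{proof}
The function $y$ is bounded and right-continuous. Also $y+1\ge0$ and $\int_\R(y+1)=w(\infty)<\infty$. Hence $y^+$ is integrable,
\[
a=\inf\{x\ge0:y(x)<0\}
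\]
is finite, and $y(a)\le0$. We must show that $y\le0$ on $[a,\infty)$.

\medskip
\emph{Step 1: an equation for $y$ on $[a,\infty)$.} Apply \eqref{mart} with $T=\tau_a$, for $s=\eps$ and for $s=0$. Subtract the two identities and divide by $\eps$. Since $1-\E_x[\e^{-q\tau_a}]=Q_aq(x)$, Lemma \ref{WH}(i) gives
\begin{equation}\label{yeq}
y=nR_a\big[y^+(\cdot+\eps)-y^+\big]+Q_af+y(a)\chi_a\qquad\text{on }[a,\infty),
\end{equation}
where
\[
f(s)=\int_{-\infty}^a y(t)\,p(s-t)\,\D t-q,\qquad s\ge a .
\]
Lemma \ref{WH}(i) also shows that $Q_a|f|\le\|y\|_\infty+1$.

\medskip
\emph{Step 2: $f^+$ is non-increasing.} For $t<0$ we have $y(t)=w(t+\eps)/\eps-1$. So $y$ is non-decreasing on $(-\infty,0)$ and equals $-1$ on $(-\infty,-\eps)$. Put $t_0=\sup\{t<0:y(t)<0\}$. Then $y\ge0$ on $(t_0,a)$, and there is a probability measure $\rho$ on $[-\eps,t_0]$ such that $y(t)=-\rho(t,\infty)$ for $t<t_0$. By Fubini's theorem,
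\begin{equation}\label{fsplit}
f(s)=\int_{t_0}^a y(t)\,p(s-t)\,\D t-\int k(s-u)\,\rho(\D u).
\end{equation}
For $t\ge t_0$, the ratio
\[
\frac{p(s-t)}{k(s-t_0)}=\frac{p(s-t)}{k(s-t)}\cdot\frac{k(s-t)}{k(s-t_0)}
\]
is non-increasing in $s$, because both factors are, by log-convexity. For $u\le t_0$, the ratio $k(s-u)/k(s-t_0)$ is non-decreasing in $s$. Hence $f/k(\cdot-t_0)$ is non-increasing on $(a,\infty)$. As $k$ is positive and non-increasing, $f^+$ is non-increasing there too.

At $s=a$ the second integral in \eqref{fsplit} is finite unless $t_0=a$, in which case the first is absent. Monotone convergence gives $f(a)=f(a+)\in[-\infty,\infty]$. So $f^+$ is non-increasing on $[a,\infty)$.

\medskip
\emph{Step 3: a lower bound for $y$.} On $[a,\infty)$ define the bounded functions
\[
u_+=Q_af^+,\qquad u_-=Q_af^--y(a)\chi_a\ge0,\qquad z=y+u_- .
\]
Since $y\le z$, we have $y^+\le z^+$, and so $z-y^+\ge-z^-$. Equation \eqref{yeq} reads
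\begin{equation}\label{zeq0}
z-u_+=nR_a\big[y^+(\cdot+\eps)-y^+\big].
\end{equation}
By \eqref{reseq} this is equivalent to
\begin{equation}\label{zeq}
z=\big(u_+-n\Rt_au_+\big)+n\Rt_a\big[z-y^++y^+(\cdot+\eps)\big].
\end{equation}
The first term on the right is non-negative by Step 2 and Lemma \ref{WH}(ii). Therefore $z\ge-n\Rt_az^-$, and $\|z^-\|_\infty\le\frac{n}{q+n}\|z^-\|_\infty$. We conclude that $z\ge0$, and hence also that $z\ge y^+$.

\medskip
\emph{Step 4: $f\le0$.} Suppose that $f(s)>0$ for some $s>a$. By \eqref{fsplit} we then have $t_0<a$. If $\chi_a\not\equiv0$, then $y$ is continuous by Lemma \ref{aux}. As $y\ge0$ on $(t_0,a)$, this forces $y(a)=0$. So in every case $y(a)\chi_a\equiv0$.

By Step 2, $f>0$ on $[a,s]$. Since $J\ge0$, it follows that $Q_af^-=0$ on $[a,s]$. Thus $y=z\ge0$ on $[a,s]$, which contradicts the definition of $a$.

\medskip
\emph{Step 5: conclusion.} By Step 4, $u_+=0$. Equation \eqref{zeq0} then shows that $z$ is integrable on $[a,\infty)$. Integrating \eqref{zeq}, we get
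\[
\int_a^\infty z\ \le\ \frac{n}{q+n}\int_a^\infty\big(z-y^++y^+(\cdot+\eps)\big)\ \le\ \frac{n}{q+n}\int_a^\infty z .
\]
Hence $z=0$ almost everywhere. Since $y\le z$ and $y$ is right-continuous, $y\le0$ on $[a,\infty)$.
\end{proof}

It remains to let $\eps$ tend to zero.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Choose $\eps_j>0$ with $\sum_j\eps_j<\infty$ such that $b_j:=a_{\eps_j}$ converges to some $b\in[0,\infty]$. Put $\eta_j=\eps_j^{1/3}$. Let $N^j/\eps_j$ be a Poisson process of rate $\delta/\eps_j$, independent of $X$. Fix $x\ge0$ and work under $\P_x$. Define $U^j$ and $C^j$ by \eqref{Uj} with $\omega=X$, and put
\[
L^j_t=\delta\int_0^t\one_{\{U^j_s\ge b_j\}}\,\D s,\qquad \sigma_j=\inf\{t>0:U^j_t<0\}.
\]
By Lemma \ref{crucial} and the relation $n\eps=\delta$, equation \eqref{dp} for $\eps=\eps_j$ becomes
\[
w=\Rt_0\big[\delta\one_{[b_j,\infty)}+n\,w\big(\cdot+\eps_j\one_{[0,b_j)}(\cdot)\big)\big].
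\]
Conditioning on the first jump of $N^j$ shows that $\E[\int_0^{\sigma_j}\e^{-qt}\D L^j_t]$, as a function of $U^j_0$, solves the same equation. The bounded solution is unique, by contraction. Hence
\begin{equation}\label{wrep}
w_{\eps_j}(x+\eta_j)=\E_x\Big[\int_0^{\sigma_j}\e^{-qt}\,\D L^j_t\Big].
\end{equation}

The processes $N^j_t-\delta t$ and
\[
N^j_t-C^j_t-L^j_t=\int_{(0,t]}\one_{\{U^j_{s-}\ge b_j\}}\,\D(N^j_s-\delta s)
\]
are martingales with variance at most $\eps_j\delta t$. By Doob's inequality and the summability of $(\eps_j)$, both tend to zero locally uniformly, almost surely. Lemma \ref{path} now gives $L^j\to L$ and $U^j\to U=X-L$ locally uniformly, where $L$ is the refraction strategy at $b$.

Let $\sigma^b$ be the ruin time of $U$. If $U_t<0$, then $U^j_t<0$ for all large $j$. Hence $\limsup_j\sigma_j\le\sigma^b$. Since every $L^j$ is non-decreasing and $\delta$-Lipschitz,
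\[
\limsup_j\int_0^{\sigma_j}\e^{-qt}\,\D L^j_t\le\int_0^{\sigma^b}\e^{-qt}\,\D L_t .
\]
All these integrals are bounded by $\delta/q$. Lemma \ref{verif}, \eqref{wrep} and Fatou's lemma therefore give
\[
v_*(x)\le\limsup_j w_{\eps_j}(x+\eta_j)\le v_b(x).
\]
The level $b$ does not depend on $x$. It is finite because $v_\infty\equiv0$, whereas $v_*(1)>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{hazard}}]
Suppose that $S$ has the law of $\mathbf e_\alpha+S'$, where $\mathbf e_\alpha$ is exponential with rate $\alpha$ and $S'\ge0$ is independent of it. Put $\widetilde G(x)=q+\E[\nub(x+S')]$ and $\widetilde\nu=-\D\widetilde G$. Then
\[
\widetilde\nu(\D x)\ge\theta\big(\widetilde G(x)-q\big)\D x,\qquad k(x)=\alpha\int_0^\infty\e^{-\alpha t}\widetilde G(x+t)\,\D t .
\]
In particular $-k'=\alpha(\widetilde G-k)\le\alpha(\widetilde G-q)$, so $\theta k-\alpha\widetilde G$ is non-decreasing. Suppose that
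\begin{equation}\label{at0}
\theta k(0)\ge\alpha\widetilde G(0).
\end{equation}
Then $k\,\widetilde\nu(\D x)\ge\theta k(\widetilde G-q)\,\D x\ge\alpha\widetilde G(\widetilde G-k)\,\D x$. This is \eqref{minor} with $(\widetilde\nu,\alpha)$ in place of $(\nu,\varphi)$, so $k$ is log-convex. By Theorem \ref{main} it suffices to check \eqref{at0}.

In case (i), take $\alpha=\varphi$ and $S'=0$. Then $\widetilde G(0)=q+\Lambda$. The equation for $\varphi$ gives $k(0)/\varphi=c-\delta+\sigma^2\varphi/2$, and \eqref{at0} follows.

In case (ii), $Y$ rises linearly until its first jump or until $\mathbf e_q$, whichever comes first. This gives the decomposition with $\alpha=(q+\Lambda+\Lambda_+)/(c-\delta)$ and
\[
\P(S'=0)=\frac{q+\int\P(S\le z)\,\nu(\D z)}{q+\Lambda+\Lambda_+}=\frac{k(0)}{\alpha(c-\delta)} .
\]
Consequently $\P(S\le x)/x\to k(0)/(c-\delta)$ as $x\downarrow0$. The strong Markov property at first passage above $t$ gives $\P(t<S\le t+x)\le\P(S\le x)$. As $S$ has no atoms, $k(0)-k(x)\le\Lambda\P(S\le x)$. Therefore
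\[
\alpha\widetilde G(0)=\alpha k(0)-k'(0+)\le\Big(\alpha+\frac{\Lambda}{c-\delta}\Big)k(0)\le\theta k(0).\qedhere
\]
\end{proof}

\section{Scale functions and the converse}\label{sec4}

In this section $X$ is spectrally negative with non-monotone paths and \eqref{H} holds. We no longer assume that $k$ is log-convex.

Let $W$ and $\WW$ be the $q$-scale functions of $X$ and $Y$. They vanish on $(-\infty,0)$, are continuous and increasing on $[0,\infty)$, and have Laplace transforms $1/(\psi(\lambda)-q)$ and $1/(\psi(\lambda)-\delta\lambda-q)$. Comparing these transforms gives
\begin{equation}\label{WW}
W(x)=\WW(x)-\delta\int_{[0,x]}\WW(x-t)\,W(\D t).
\end{equation}
We use the following facts from \cite[Chapter 8]{Kyp}. The function $\e^{-\varphi x}\WW(x)$ is non-decreasing. We have $\delta W(0)<1$, because $W(0)$ is the reciprocal of the drift if $X$ has bounded variation and is zero otherwise. If $W'$ denotes the right derivative, then $W'/W$ is a positive constant plus the tail of the height of excursions. In particular $W$ is log-concave on $(0,\infty)$, and $W'$ is right-continuous, locally bounded on $(0,\infty)$ and tends to infinity. Finally, let $T$ be the exit time of $Y$ from $[l,u]$ and let $x\in[l,u]$. Then
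\begin{equation}\label{exit}
\E_x[\e^{-qT};Y_T=u]=\frac{\WW(x-l)}{\WW(u-l)},
\end{equation}
and the $q$-resolvent of $Y$ killed at $T$ has density
\begin{equation}\label{rdens}
r(x,t)=\frac{\WW(x-l)\WW(u-t)}{\WW(u-l)}-\WW(x-t),\qquad l<t<u .
\end{equation}

The value of a refraction strategy is known from \cite[(10.25)]{KL}; see also \cite[Section 2]{KLP}. For $x,b\ge0$,
\begin{equation}\label{vb}
v_b(x)=\frac{W(x)}{h(b)}+\delta\int_b^\infty\WW(x-t)\Big(\frac{W'(t)}{h(b)}-1\Big)\D t,
\end{equation}
where
\[
h(b)=\varphi\int_0^\infty\e^{-\varphi t}W'(b+t)\,\D t .
\]
The function $h$ is positive and continuous on $[0,\infty)$ and tends to infinity. Let $h_*$ be its minimum and $b^*$ its largest minimiser. For almost every $x$,
\begin{equation}\label{hder}
\frac{\D}{\D x}\Big[\e^{-\varphi x}\big(h(x)-h_*\big)\Big]=\varphi\e^{-\varphi x}\big(h_*-W'(x)\big).
\end{equation}

\begin{lemma}\label{necessary}
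Suppose that the refraction strategy at $b$ is optimal. Then $h(b)=h_*$ and $W'\ge h_*$ on $(0,b)$. Moreover, the refraction strategy at $b^*$ is also optimal.
\end{lemma}

\begin{proof}
We claim that $v_{b'}(x)/W(x)\to1/h(b')$ as $x\downarrow0$, for every $b'\ge0$. This is clear from \eqref{vb} if $b'>0$. If $b'=0$, the integral in \eqref{vb} is $o(\WW(x))$, and \eqref{WW} gives $\WW(x)\le W(x)/(1-\delta W(x))$ for small $x$. This proves the claim, and the optimality of $b$ yields $h(b)=h_*$.

Suppose that $W'<h_*$ at some point of $(0,b)$. By right-continuity this holds on an interval $[l,u]\subset(0,b)$. Fix $x\in(l,u)$ and let $T$ be as in \eqref{exit}. We have
\[
\E_x\big[\e^{-qT}\WW(Y_T-t)\big]=\WW(x-t)+r(x,t)\one_{\{l<t<u\}},\qquad t\notin\{l,u\}.
\]
For $t<l$ this follows from \eqref{exit} for the interval $[t,u]$ and the strong Markov property at $T$. For $l<t<u$ it follows from \eqref{exit} and \eqref{rdens}, and for $t>u$ both sides vanish. By \eqref{WW},
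\[
\E_x\big[\e^{-qT}W(Y_T)\big]=W(x)-\delta\int_l^u r(x,t)W'(t)\,\D t .
\]
Consider the strategy which pays at rate $\delta$ until $T$ and then refracts at $b$. Since $v_b=W/h_*$ on $[0,b]$, its value at $x$ is
\[
v_b(x)+\delta\int_l^u r(x,t)\Big(1-\frac{W'(t)}{h_*}\Big)\D t>v_b(x).
\]
This contradicts optimality.

For the last assertion, put $\mu(t)=\e^{-\varphi t}(h(t)-h_*)$. This function is non-negative and vanishes at $b$ and at $b^*$. By \eqref{vb}, \eqref{hder} and an integration by parts,
\[
v_b(x)-v_{b^*}(x)=-\frac{\delta}{\varphi h_*}\int_b^{b^*}\e^{\varphi t}\WW(x-t)\mu'(t)\,\D t=\frac{\delta}{\varphi h_*}\int_b^{b^*}\mu(t)\,\D_t\big[\e^{\varphi t}\WW(x-t)\big].
\]
The right-hand side is at most zero, because $t\mapsto\e^{\varphi t}\WW(x-t)$ is non-increasing.
\end{proof}

To prove the converse we add a large exponential component to $\nu$. This makes $h$ almost constant, and the first-order correction reveals whether $\kappa$ is log-convex.

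\begin{proof}[\textbf{Proof of Theorem \ref{converse}}]
Assume (a). For every model in (b), $S$ is exponential with rate $\varphi$, and $k$ is the sum of $\varphi\kappa$ and a completely monotone function. So $k$ is log-convex, and (b) follows from Theorem \ref{main}.

Now assume that (a) fails. A positive function $\kappa$ is log-convex if and only if $\e^{\theta x}\kappa(x)$ is convex for every real $\theta$. If this holds for all $\theta>0$, then $\kappa$ is convex, and since $\kappa$ is non-increasing it also holds for all $\theta\le0$. We can therefore fix $\theta>0$ such that $\e^{\theta x}\kappa(x)$ is not convex. Put $\beta=\varphi/\theta$ and $m=1+\beta$. Below, a hat denotes the Laplace transform.

\medskip
\emph{Step 1: the limiting function.} The function $\kappa$ is integrable near zero because $\int_0^1z\,\nub(z)\,\D z<\infty$. For $\eta\in\R$ define
\[
F(x)=\frac{\Psi(x)+\eta x}{m},\qquad
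\Psi(x)=\beta\Big(\kappa(x)+2\theta\int_0^x\kappa(t)\,\D t+\theta^2\int_0^x(x-t)\kappa(t)\,\D t\Big),
\]
with $\Psi(0)=\beta\kappa(0+)\in(0,\infty]$. In the sense of distributions $\Psi''=\beta\e^{-\theta x}(\e^{\theta x}\kappa)''$, so $\Psi$ is not convex. Also $\Psi(x)/x\to\infty$ as $x\to\infty$, because $\kappa\ge q/\varphi$. Let $F_*=\min F$. We claim that $\eta$ and $0<x_1<x_2$ can be chosen so that
\begin{equation}\label{bad}
\inf_{(0,x_2]}F>F_*\qquad\text{and}\qquad \e^{-\varphi x_1}\big(F(x_1)-F_*\big)<\e^{-\varphi x_2}\big(F(x_2)-F_*\big).
\end{equation}

Take $x_2>0$ at which $\Psi$ exceeds its greatest convex minorant. That minorant is affine on an interval $[b_1,b_2]$, with $0\le b_1<x_2<b_2<\infty$, and it equals $\Psi$ at both endpoints. Let $-\eta$ be its slope there. Then $F(b_1)=F(b_2)=F_*<F(x_2)$, so the second inequality in \eqref{bad} holds for some $x_1>b_1$ close to $b_1$. Now decrease $\eta$ slightly. The second inequality persists by continuity. The first now holds as well, because $F(b_2)$ drops by more than $F$ does at any point of $[0,x_2]$.

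\medskip
\emph{Step 2: the models.} For large $A$ put
\[
\beta_A=\frac{\varphi-\eta/A}{\theta},\qquad m_A=1+\beta_A,\qquad \delta=A\beta_A .
\]
Let $X$ have no Gaussian part and L\'evy measure $\nu(\D z)+A\theta(\theta+\varphi)\e^{-\theta z}\D z$. Choose its linear coefficient so that $\psi(\varphi)-\delta\varphi=q$. Then \eqref{H} holds. The function \eqref{kappa} of this model is $\kappa_A(x)=\kappa(x)+A\e^{-\theta x}$. Write $G_A$ for $q$ plus its L\'evy tail. For $\lambda>\varphi$, the L\'evy--Khintchine formula and Fubini's theorem give
\[
\frac{\psi(\lambda)-q}{\lambda}-\delta=\int_0^\infty\big(\e^{-\varphi t}-\e^{-\lambda t}\big)G_A(t)\,\D t=(\lambda-\varphi)\widehat\kappa_A(\lambda).
\]
Put $V_A=AW$. The measure $V_A(\D x)$, including its possible atom at $0$, thus has Laplace transform
\[
\frac{A}{\delta+(\lambda-\varphi)\widehat\kappa_A(\lambda)}\ \longrightarrow\ \frac{\lambda+\theta}{m\lambda}\qquad(A\to\infty).
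\]
By the continuity theorem, $V_A(x)\to V(x):=(1+\theta x)/m$ for $x>0$. Since $\log V_A$ is concave, $V_A'\to\theta/m$ locally uniformly on $(0,\infty)$.

From the definition of $h$ and the identity $\int_{[0,\infty)}\e^{-\varphi t}W(\D t)=1/\delta$ we obtain
\begin{equation}\label{hLT}
\frac{\delta}{\varphi}\widehat h(\lambda)=\frac{\widehat\kappa_A(\lambda)}{\delta+(\lambda-\varphi)\widehat\kappa_A(\lambda)},\qquad
\frac{\delta}{\varphi}h(x)\ge1-\delta W(x).
\end{equation}
Define
\[
F_A=A\Big(\frac{m_A\delta}{\varphi}\,h-1\Big),
\]
an increasing affine function of $h$. By \eqref{hLT}, $\widehat F_A$ is the Laplace transform of $V_A(\D x)$ multiplied by
\[
\frac{(\beta_A\lambda+\varphi)\widehat\kappa_A(\lambda)-\delta}{\lambda}=\Big(\beta_A+\frac\varphi\lambda\Big)\widehat\kappa(\lambda)+\frac{\eta}{\lambda(\lambda+\theta)} .
\]
Inverting the transforms, we find that for $x>0$,
\begin{equation}\label{FA}
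F_A(x)=\int_{[0,x]}g_A(x-t)\,V_A(\D t),\qquad
g_A(x)=\beta_A\kappa(x)+\varphi\int_0^x\kappa(t)\,\D t+\frac\eta\theta\big(1-\e^{-\theta x}\big).
\end{equation}
This holds at every $x>0$ because both sides are continuous.

\medskip
\emph{Step 3: convergence of $F_A$.} Replacing $\beta_A$ by $\beta$ and $V_A$ by $V$ in \eqref{FA} gives exactly $F$. Split the integral at a small $t>0$. Use weak convergence of $V_A(\D t)$ to the left of this point and uniform convergence of $V_A'$ to the right. This shows that $F_A\to F$ locally uniformly on $(0,\infty)$.

Next let $x_A\downarrow0$, and consider a subsequence along which $F_A(x_A)$ is bounded above. The inequality in \eqref{hLT} reads $F_A\ge A\beta_A(1-m_AV_A)$, so $\liminf V_A(x_A)\ge1/m$. By \eqref{FA},
\[
\liminf F_A(x_A)\ge\liminf\Big(V_A(x_A)\inf_{(0,x_A]}g_A\Big)\ge\frac{\beta\kappa(0+)}{m}=F(0).
\]

Finally, $g_A(x)\ge qx-|\eta|/\theta$, so
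\[
F_A(x)\ge V_A(x)\Big(qI_A(x)-\frac{|\eta|}{\theta}\Big),\qquad I_A(x)=\int_0^x\frac{V_A(x-t)}{V_A(x)}\,\D t .
\]
By log-concavity $I_A$ is non-decreasing. For fixed $M$ we have $I_A(M)\to(M+\theta M^2/2)/(1+\theta M)\ge M/2$. Hence $\liminf_A\inf_{[M,\infty)}F_A$ tends to infinity with $M$.

Together these three facts give
\[
\inf F_A\to F_*,\qquad \liminf_A\inf_{(0,x_2]}F_A\ge\inf_{(0,x_2]}F .
\]

\medskip
\emph{Step 4: conclusion.} By Step 3, for large $A$ the inequalities \eqref{bad} hold for $F_A$ and its minimum. They therefore hold for $h$ and $h_*$. The first shows that every minimiser of $h$ exceeds $x_2$. The second, together with \eqref{hder}, shows that $W'<h_*$ somewhere in $(x_1,x_2)$. By Lemma \ref{necessary}, no refraction strategy is optimal.
\end{proof}

\begin{remark}\label{sharp}
In Corollary \ref{hazard}(i), $q+\Lambda$ cannot be replaced by $(1-\eps)(q+\Lambda)$ for any $\eps>0$. To see this, let $\nu$ be the unit mass at $1$ and let $0<q<\varphi$. For $x<1$,
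\[
\e^{-x}\big(\e^{x}\kappa(x)\big)''=\frac{1+q-(1+\varphi)^2\e^{-\varphi(1-x)}}{\varphi},
\]
which is negative near $x=1$. So the construction above applies with $\theta=1$. For large $A$ it yields Cram\'er--Lundberg models with no optimal refraction strategy. In these models $\Lambda=1+A(1+\varphi)$ and $c-\delta=\kappa(0)+A$, and the hazard rate of the claims is bounded below by a number $\theta_A$ which tends to $1$. Hence $\theta_A(c-\delta)/(q+\Lambda)\to1/(1+\varphi)$, and $\varphi$ may be taken arbitrarily small.
\end{remark}

Combining Theorem \ref{main} with Lemma \ref{necessary}, we see that the description of the optimal level in \cite{KLP} remains valid under the weaker hypothesis.

\begin{corol}\label{threshold}
Let $X$ be spectrally negative with non-monotone paths, and assume \eqref{H} and \eqref{minor}. Then the refraction strategy at the largest minimiser $b^*$ of $h$ is optimal, and $v_*$ is given by \eqref{vb} with $b=b^*$.
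\end{corol}

\section*{Appendix: proof of Lemma \ref{verif}}

Fix a smooth probability density $\zeta$ with support in $(0,1)$ and put $\eta=\eps^{1/3}$. For a bounded function $u$ write $\tilde u(x)=\int_0^1u(x+\eta s)\zeta(s)\,\D s$. Then $\tilde w$ is smooth with bounded derivatives, and
\[
0\le\tilde w\le w(\cdot+\eta),\qquad \|\tilde w''\|_\infty\le\frac{\delta\|\zeta''\|_1}{q\eta^2}.
\]
Let $g=\delta(1+y^+)$ and let $\Gamma$ be the generator of $X$. Take $x>0$ and $T=t\wedge\tau_0$ in \eqref{mart}, and average over the shift. Comparing the result with Dynkin's formula for $\tilde w$, we get
\[
\E_x\Big[\int_0^{t\wedge\tau_0}\e^{-qs}\big((\Gamma-q)\tilde w-\delta\tilde w'+\tilde g\big)(Y_s)\,\D s\Big]=0 .
\]
The function in the integrand is bounded and continuous. Dividing by $t$ and letting $t\downarrow0$ gives $(\Gamma-q)\tilde w-\delta\tilde w'=-\tilde g$ on $(0,\infty)$, and hence on $[0,\infty)$.

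By Jensen's inequality and Taylor's formula,
\[
\tilde g\ge\delta+\delta\Big(\frac{\tilde w(\cdot+\eps)-\tilde w}{\eps}-1\Big)^+\ge\delta+\delta(\tilde w'-1)^+-\delta\eps\|\tilde w''\|_\infty .
\]
So for every $\ell\in[0,\delta]$ we have, on $[0,\infty)$,
\[
(\Gamma-q)\tilde w-\ell\tilde w'+\ell=\delta-\tilde g+(\delta-\ell)(\tilde w'-1)\le\delta\eps\|\tilde w''\|_\infty .
\]
Let $\pi$ be admissible and let $x\ge0$. Apply It\^o's formula to $\e^{-qt}\tilde w(U^\pi_t)$ up to time $t\wedge\sigma^\pi$. The local martingale part is bounded on bounded time intervals, so it has mean zero. Since $U^\pi\ge0$ before $\sigma^\pi$ and $\tilde w\ge0$ on $\R$, we obtain
\[
\E_x\Big[\int_0^{t\wedge\sigma^\pi}\e^{-qs}\ell^\pi(s)\,\D s\Big]\le\tilde w(x)+\frac{\delta\eps}{q}\|\tilde w''\|_\infty\le w(x+\eta)+\frac{\delta^2\|\zeta''\|_1}{q^2}\,\eps^{1/3}.
\]
Letting $t\to\infty$ and taking the supremum over $\pi$ completes the proof. \qed

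\begin{thebibliography}{99}

\bibitem{AK} L. Alili and A. E. Kyprianou. Some remarks on first passage of L\'evy processes, the American put and pasting principles. \emph{Ann. Appl. Probab.} 15 (2005), 2062--2080.

\bibitem{AT} S. Asmussen and M. Taksar. Controlled diffusion models for optimal dividend pay-out. \emph{Insurance Math. Econom.} 20 (1997), 1--15.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s. On a recursion formula and on some Tauberian theorems. \emph{J. Res. Nat. Bur. Standards} 50 (1953), 161--164.

\bibitem{deF} B. de Finetti. Su un'impostazione alternativa della teoria collettiva del rischio. \emph{Trans. XVth Internat. Congress of Actuaries} 2 (1957), 433--443.

\bibitem{GS} H. U. Gerber and E. S. W. Shiu. On optimal dividend strategies in the compound Poisson model. \emph{N. Am. Actuar. J.} 10(2) (2006), 76--93.

\bibitem{JS} M. Jeanblanc-Picqu\'e and A. N. Shiryaev. Optimization of the flow of dividends. \emph{Russian Math. Surveys} 50 (1995), 257--277.

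\bibitem{Kyp} A. E. Kyprianou. \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer, 2014.

\bibitem{KL} A. E. Kyprianou and R. L. Loeffen. Refracted L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 24--44.

\bibitem{KLP} A. E. Kyprianou, R. Loeffen and J.-L. P\'erez. Optimal control with absolutely continuous strategies for spectrally negative L\'evy processes. \emph{J. Appl. Probab.} 49 (2012), 150--166. arXiv:1008.2363.

\bibitem{KRS} A. E. Kyprianou, V. Rivero and R. Song. Convexity and smoothness of scale functions and de Finetti's control problem. \emph{J. Theoret. Probab.} 23 (2010), 547--564.

\bibitem{LocR} F. Locas and J.-F. Renaud. Optimality of a refraction strategy in the optimal dividends problem with absolutely continuous controls subject to Parisian ruin. arXiv:2310.18164.

\bibitem{Loe} R. L. Loeffen. On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative L\'evy processes. \emph{Ann. Appl. Probab.} 18 (2008), 1669--1680.

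\bibitem{LR} R. L. Loeffen and J.-F. Renaud. De Finetti's optimal dividends problem with an affine penalty function at ruin. \emph{Insurance Math. Econom.} 46 (2010), 98--108.

\bibitem{Miao} L. Miao. When are dividend barriers optimal? A distributional characterization in renewal risk models. arXiv:2611.00827.

\bibitem{Mor} E. Mordecki. Optimal stopping and perpetual options for L\'evy processes. \emph{Finance Stoch.} 6 (2002), 473--493.

\bibitem{Noba} K. Noba. On the optimality of the refraction--reflection strategies for L\'evy processes. \emph{Stochastic Process. Appl.} 160 (2023), 174--217.

\bibitem{NPY} K. Noba, J.-L. P\'erez and K. Yamazaki. Refraction strategies in stochastic control: optimality for a general L\'evy process model. arXiv:2308.08183.

\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{SYY} Y. Shen, C. Yin and K. C. Yuen. Alternative approach to the optimality of the threshold strategy for spectrally negative L\'evy processes. arXiv:1101.0446.

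\bibitem{Vig} V. Vigon. Votre L\'evy rampe-t-il? \emph{J. London Math. Soc.} 65 (2002), 243--256.

\bibitem{YWZ} C. Yin, Y. Wen and Y. Zhao. On the optimal dividend problem for a spectrally positive L\'evy process. arXiv:1302.2231.

\end{thebibliography}

\end{document}
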